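# Vacuum energy-momentum tensor of a compactified cosmic string with an arbitrary core

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the vacuum expectation values (VEVs) of the field squared and the energy-momentum tensor (EMT) of a charged scalar field outside a compactified cosmic string in $D+1$ dimensions, with magnetic fluxes along and enclosed by the string. The core has radius $a$. It need not have any symmetry and may contain interacting degrees of freedom. The exterior field equation, the canonical commutation relations and an energy gap confine the two-point function between two explicit extremes. This gives attained bounds on the field squared and a core-independent bound on every component of the EMT. Let $\nu=q|\alpha_0|$, where $2\pi/q$ is the cone angle and $\alpha_0$ is the fractional flux. The EMT of the idealized string is the thin limit for all such cores if and only if $\nu\ge1$. The worst-case error is of exact order $a^{2\nu-2}$ for $\nu>1$ and $1/|\ln a|$ for $\nu=1$. For $0<\nu<1$ and any nonzero curvature coupling, we construct smooth stable strings with a different thin limit, obtained in closed form. For repulsive cores, which include all static geometries at minimal coupling, no gap is needed and the error is of order $a^{2\nu}$ for every $\nu>0$.

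## 1. Introduction

The vacuum of a quantum field responds to the global structure of space. A cosmic string is a standard example: its exterior is locally flat, yet the deficit angle and the magnetic flux polarize the vacuum. Compactifying the axis adds a topological Casimir effect.

Bragança, Santana Mota and Bezerra de Mello [1] computed the VEVs of the field squared and the EMT with all these ingredients present. They found that the energy density induced by the compactification is finite on the axis for $q|\alpha_0|>1$ and diverges for $0<q|\alpha_0|<1$. Their string is idealized: it has zero thickness and the field is regular on it. Extensions to curved backgrounds, such as [2], keep this idealization.

Real strings have a core, and its influence can reach far [3–5]. Exterior VEVs are known for general cylindrically symmetric static cores [6,7], and specific cores have been studied in detail more recently [8]. For a fixed symmetric core, corrections of order $1/|\ln a|$ and $a^{2\nu}$ were identified in [5,7]. These works treat a linear field and rely on separation of variables inside the core. The expansions are also not uniform in the core: the coefficient in Eq. (4.11) of [7] has a pole as a function of the interior data.

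Bounds that do not depend on an interior have been derived from quantum energy inequalities [9,10] and, for Casimir–Polder forces, from passivity [11]. The bounds in [9,10] are set by the size of a causal diamond that avoids the body, so they do not vanish for a thin string. At zero thickness, singular modes are admissible only when their Bessel order is below one. This is known from self-adjoint extension theory [4] and from the unitarity bounds for conformal defects [12,13].

Here we extend the result of [1] to an arbitrary core and find the largest error that the idealization can make. For the two classes of cores defined in Section 2, its order as $a\to0$ at a fixed observation point is as follows, with $\nu=q|\alpha_0|$.

| Cores | $\nu=0$ | $0<\nu<1$ | $\nu=1$ | $\nu>1$ |
|---|---|---|---|---|
| All gapped cores, including interacting ones | $1$ | $1$ | $1/\lvert\ln a\rvert$ | $a^{2\nu-2}$ |
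| Repulsive cores of any shape | $1/\lvert\ln a\rvert$ | $a^{2\nu}$ | $a^2$ | $a^{2\nu}$ |

The main tool is Krein's ordering of nonnegative operator extensions [14], in the variational form of Ando and Nishio [15]. For extensions that act in a larger space see [16]. That ordering is classical, and we reprove the version we need. The contribution of this paper is to derive it for any gapped ground state, to control the time-odd correlations as well, and to obtain sharp estimates for the full EMT.

In Section 2 we bound the Wightman function. In Section 3 we find the range of the field squared and its thin-string limit, and construct the smooth cores. Section 4 treats the EMT, and Section 5 collects the results.

## 2. Wightman function

### Geometry and cores

Outside the core the line element is

$$ds^2=dt^2-dr^2-r^2d\phi^2-dz^2-\sum_{i=4}^D(dx^i)^2,\qquad r>a. \tag{1}$$

Here $D\ge3$, the angle $\phi$ has period $2\pi/q$ with $q\ge1$, and $z$ has period $L$. We call this spatial region $E_a$ and put $\mathcal D=C_c^\infty(E_a)$. In $E_a$ the field obeys

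$$\ddot\varphi+H_0\varphi=0,\qquad H_0=-D_iD_i+m^2, \tag{2}$$

where $D_i$ is the gauge-covariant derivative in an orthonormal frame.

As in [1], the fluxes and the quasiperiodicity phase enter through two numbers, $\alpha$ and $\tilde\beta$. The gauge-invariant angular momentum is $q(n+\alpha)$ with $n\in\mathbb Z$. The momentum $\mathbf k$ along the string has $k_z=2\pi(l+\tilde\beta)/L$ with $l\in\mathbb Z$, and $D-3$ continuous components. Write $\alpha=n_0+\alpha_0$ with $n_0\in\mathbb Z$ and $|\alpha_0|\le1/2$, and define

$$\nu_n=q|n+\alpha|,\qquad \nu=\min_n\nu_n=q|\alpha_0|,\qquad M^2=m^2+\min_lk_z^2,\qquad \kappa^2=\omega^2+\mathbf k^2+m^2 .$$

For $\sigma=(\omega,n,\mathbf k)$, let $\psi_\sigma$ be $K_{\nu_n}(\kappa r)$ times the angular and longitudinal plane waves. It solves $(H_0+\omega^2)\psi_\sigma=0$. We abbreviate

$$\int d\sigma=\frac q{2\pi L}\sum_{n,l}\int\frac{d^{D-3}k}{(2\pi)^{D-3}}\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}.$$

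Bessel functions written without an index have order $\nu_n$.

**Gapped cores, class $\mathcal C_\mu(a)$, with $0<\mu\le M$.** Consider any quantum system with a Hamiltonian $\mathsf H\ge0$ and a ground state $\Omega$, where $\mathsf H\Omega=0$. Suppose it contains the exterior time-zero fields $\varphi(f)=\int\bar f\varphi$, $f\in\mathcal D$. Put $X_f=\varphi(f)^\dagger\Omega$ and $Y_f=\varphi(f)\Omega$. We require only the following.

1. The field equation holds outside the core. That is, $X_f$ and $Y_f$ lie in the domain of $\mathsf H^2$, with $\mathsf H^2X_f=X_{H_0f}$ and $\mathsf H^2Y_f=Y_{H_0f}$.
2. The canonical commutators have their usual expectation values:
$$\langle X_f,X_g\rangle=\langle Y_g,Y_f\rangle,\qquad \langle X_f,\mathsf HX_g\rangle+\langle Y_g,\mathsf HY_f\rangle=\langle f,g\rangle .$$
3. The vectors $X_f$ and $Y_f$ contain only energies $\ge\mu$.

The core may therefore be irregular, knotted or rotating, and it may contain self-interactions and other fields. The state need not be Gaussian. Gapless excitations are allowed if $\varphi$ and $\varphi^\dagger$ do not create them from $\Omega$.

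**Repulsive cores, class $\mathcal C_+(a)$.** Here the field is linear everywhere, $\ddot\varphi+H\varphi=0$, and is in its usual vacuum. The operator $H$ is self-adjoint on a space containing $L^2(E_a)$ and equals $H_0$ on $\mathcal D$. Its quadratic form is at least $\int_{E_a}(|D_iu|^2+m^2|u|^2)$. This covers every static interior metric and magnetic field with $m^2+\xi R\ge0$ in the core, and so all of them at minimal coupling. No gap is assumed, and $M=0$ is allowed.

The idealized string of [1] belongs to both classes. The symbol $\delta$ will denote the difference from its value.

### Spectral representation

Take a gapped core, with Hilbert space $\mathcal H$ and conjugate space $\overline{\mathcal H}$. On the part of $\mathcal H\oplus\overline{\mathcal H}$ with energies $\ge\mu$, define

$$B=\mathsf H\oplus(-\overline{\mathsf H}),\qquad Jf=\mathsf H^{1/2}X_f\oplus\overline{\mathsf H^{1/2}Y_f}.$$

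The map $J$ is linear, and the three assumptions become

$$B^2Jf=JH_0f\quad(f\in\mathcal D),\qquad J^*J=1,\qquad J^*B^{-1}J=0,\qquad |B|\ge\mu. \tag{3}$$

The symmetrized Wightman function is

$$\tfrac12\langle\{\varphi(t,f),\varphi(0,g)^\dagger\}\rangle=\Big\langle Jf,\frac{e^{-iBt}}{2|B|}Jg\Big\rangle .$$

For $\omega\neq0$ introduce two Hermitian operators on $L^2(E_a)$,

$$G=J^*\frac1{B^2+\omega^2}J,\qquad N=J^*\frac B{B^2+\omega^2}J .$$

As forms on $\mathcal D$, the symmetrized equal-time correlators are then

$$\langle\varphi\varphi^\dagger\rangle=\int\frac{d\omega}{2\pi}G,\qquad \langle\dot\varphi\dot\varphi^\dagger\rangle=\int\frac{d\omega}{2\pi}(1-\omega^2G),\qquad \langle\dot\varphi\varphi^\dagger\rangle=-i\int\frac{d\omega}{2\pi}N. \tag{4}$$

For a repulsive core, (4) holds with $N=0$ and with $G$ equal to $(H+\omega^2)^{-1}$ restricted to $E_a$.

### The extremal cores

Define

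$$\Lambda_\nu(x)=-\frac{xK_\nu'(x)}{K_\nu(x)}=\nu+\frac{xK_{\nu-1}(x)}{K_\nu(x)},\qquad\Lambda_\nu(0)=\nu .$$

For $\kappa>p>0$, Green's identity gives

$$\Lambda(\kappa a)-\Lambda(pa)=(\kappa^2-p^2)\int_a^\infty\frac{K(\kappa s)K(ps)}{K(\kappa a)K(pa)}\,s\,ds , \tag{5}$$

so $\Lambda$ is increasing. We also have

$$\sqrt{\nu^2+x^2}\le\Lambda_\nu(x)\le x+\nu+\tfrac12 . \tag{6}$$

The lower bound follows from the Riccati equation $x\Lambda'=\Lambda^2-\nu^2-x^2$ and $\Lambda'\ge0$. The upper bound follows by differentiating the representation [17]

$$K_\nu(x)\propto x^{-1/2}e^{-x}\int_0^\infty e^{-t}\,[t(1+t/2x)]^{\nu-1/2}dt .$$

The radial Green function of the idealized string is $I(\kappa r_<)K(\kappa r_>)$. A Robin condition $(r\partial_r+b)u=0$ at $r=a$ adds to it $(t_D+w_b)K(\kappa r)K(\kappa r')$, as in [6]. By the Wronskian relation,

$$t_D=-\frac{I(\kappa a)}{K(\kappa a)},\qquad w_b=\frac1{K^2(\kappa a)\,[\Lambda(\kappa a)-b]} . \tag{7}$$

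We use three such cores:

- The Dirichlet core, with Green operator $G^D$, has $w_b=0$.
- The Neumann core, $G^N$, has $b=0$.
- The Krein core, $G^K$, has $b=\Lambda(pa)$ in each channel $(n,\mathbf k)$, where $p^2=\mathbf k^2+m^2-\mu^2$.

For the Krein core, the positive function $K(pr)$, or $r^{-\nu_n}$ if $p=0$, satisfies the boundary condition. It also solves the radial equation with eigenvalue $\mu^2$. The spatial operator is therefore at least $\mu^2$, and this core belongs to $\mathcal C_\mu(a)$. The Neumann core belongs to $\mathcal C_+(a)$, and the Dirichlet core to both classes.

From now on $w$ means $w_b$ of the Krein core when we discuss $\mathcal C_\mu$, and $w_b$ of the Neumann core when we discuss $\mathcal C_+$. Correspondingly, $W=G^K-G^D$ or $W=G^N-G^D$. In both cases

$$\int\frac{d\omega}{2\pi}W(x,x')=\int d\sigma\,w\,\psi_\sigma(x)\overline{\psi_\sigma(x')} .$$

### Bounds for an arbitrary core

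Put $S=H_0-\mu^2$ and $\zeta=\omega^2+\mu^2$. For $u\in\mathcal D$ let $f_u=f-(H_0+\omega^2)u$. The first two relations in (3) give

$$G(f_u,f_u)=G(f,f)-2\,\mathrm{Re}\langle f,u\rangle+\langle u,(H_0+\omega^2)u\rangle .$$

The left side is nonnegative. By the Dirichlet variational principle,

$$0\le\inf_uG(f_u,f_u)=(G-G^D)(f,f). \tag{8}$$

This step applies to both classes.

For a repulsive core, $G(f,f)$ is the supremum over $u$ of $2\,\mathrm{Re}\langle f,u\rangle$ minus the quadratic form of $H+\omega^2$. Dropping the nonnegative interior part of that form gives $G\le G^N$.

For a gapped core, consider the nonnegative operator

$$Q=1-\zeta G=J^*\frac{B^2-\mu^2}{B^2+\omega^2}J .$$

Expanding as above,

$$Q(f_u,f_u)=\|f-Su\|^2+\zeta\langle u,Su\rangle-\zeta G(f,f). \tag{9}$$

Assume first that $\mu<M$, so that $p$ is bounded away from zero. Take $f$ with finitely many angular modes and bounded momentum support along the string, and put $v=G^Kf$. In each channel $v$ obeys the same boundary condition as $K(pr)$. Subtracting a multiple of that function, we can write $v=u+h$, where $Sh=0$ and both $u$ and $\partial_ru$ vanish at $r=a$.

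This $u$ lies in $H^2_0(E_a)$, so by approximation it may be used in (9). Since $(S+\zeta)v=f$, we have $f-Su=\zeta v$. Integration by parts gives $\langle h,Su\rangle=0$, and hence $\langle u,Su\rangle=\langle v,Sv\rangle$. The first two terms in (9) therefore add up to $\zeta\langle v,f\rangle$, and

$$0\le\inf_uQ(f_u,f_u)\le\zeta\,(G^K-G)(f,f). \tag{10}$$

The infimum is a squared distance from $f$ to a subspace, so it is continuous in $f$. Thus (10) extends to all $f\in L^2(E_a)$.

It remains to bound $N$. By (3),

$$N\big(f,(H_0+\omega^2)u\big)=\langle Jf,BJu\rangle=\langle Jf,B^{-1}JH_0u\rangle=0 .$$

Hence $N(f,f)=N(f_u,f_{u'})$ for independent $u,u'\in\mathcal D$. Partial fractions and $J^*B^{-1}J=0$ give

$$N=\frac{\omega^2}\zeta\,J^*\frac{B^2-\mu^2}{B(B^2+\omega^2)}J .$$

Since $|B|\ge(B^2-\mu^2)^{1/2}$, the Cauchy–Schwarz inequality yields

$$|N(f,f)|\le\frac{\omega^2}\zeta\,G(f_u,f_u)^{1/2}\,Q(f_{u'},f_{u'})^{1/2}.$$

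Now minimize with (8) and (10), and use $\omega^2/\sqrt\zeta\le|\omega|$ and $\sqrt{xy}\le(x+y)/2$. We conclude that, **for every core in either class,**

$$\boxed{\;G^D\le G\le G^D+W,\qquad \pm N\le\tfrac12|\omega|\,W.\;} \tag{11}$$

The case $\mu=M$ follows by letting $\mu\uparrow M$.

### Convergence of the mode sums

For any $r_1$ with $a<r_1<r$,

$$wK^2(\kappa r)\le\Big(\frac{r_1}r\Big)^{\nu_n}e^{-\kappa(r-r_1)}\times\begin{cases}\Big[\zeta\int_a^{r_1}(r_1/s)^{2\nu}s\,ds\Big]^{-1},&\mathcal C_\mu,\\[4pt] \nu^{-1}(a/r_1)^{2\nu},&\mathcal C_+,\ \nu>0,\\[4pt] \big[\Lambda^2(\kappa r_1)\ln(r_1/a)\big]^{-1},&\mathcal C_+,\ \nu=0.\end{cases} \tag{12}$$

To prove this, integrate $-s\,\partial_s\ln K(\kappa s)=\Lambda(\kappa s)$ using the lower bound in (6). Since $2\Lambda\ge\nu_n+\kappa s$, the ratio $K^2(\kappa r)/K^2(\kappa r_1)$ is at most the prefactor in (12). Since $\Lambda\ge\nu$, we have $K(\kappa s)\ge(r_1/s)^\nu K(\kappa r_1)$ for $s\le r_1$. The three cases then go as follows.

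- Monotonicity of $\Lambda$ gives $K(ps)/K(pa)\ge K(\kappa s)/K(\kappa a)$. Equation (5) then implies $1/w\ge\zeta\int_a^\infty K^2(\kappa s)\,s\,ds$, which gives the first line.
- The second line follows from $1/w=K^2(\kappa a)\Lambda(\kappa a)\ge\nu K^2(\kappa a)$.
- The function $\Pi(s)=-s\,\partial_sK(\kappa s)$ decreases, by Bessel's equation. Hence $K(\kappa a)\ge\Pi(r_1)\ln(r_1/a)$, and $1/w=\Pi(a)K(\kappa a)\ge\Pi^2(r_1)\ln(r_1/a)$. This gives the third line.

The right side of (12), multiplied by any polynomial in $\kappa$ and $\nu_n$, is integrable with respect to $d\sigma$. Its only possible singularity is $\ln^2\kappa$ in the last line.

The idealized string also obeys (11). Therefore $0\le-t_D\le w$ and $-W\le\delta G\le W$. Both $\delta G$ and $N$ solve a homogeneous elliptic equation in each argument, so their kernels are smooth. Let $\ell,\ell'$ be evaluations at a point of a function or of its covariant derivatives. Approximating them by test functions gives

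$$|\delta G(\ell,\ell')|\le\sqrt{W(\ell,\ell)W(\ell',\ell')},\qquad |N(\ell,\ell')|\le\tfrac12|\omega|\sqrt{W(\ell,\ell)W(\ell',\ell')}. \tag{13}$$

By (12) and (13), the correlators (4) differ from the idealized ones by smooth kernels. The renormalization used in [1] thus applies unchanged to every core.

## 3. Vacuum expectation value (VEV) of the field squared

Taking the coincidence limit in (11), we obtain at every point with $r>a$

$$\boxed{\;\int d\sigma\,t_DK^2(\kappa r)\;\le\;\delta\langle|\varphi|^2\rangle\;\le\;\int d\sigma\,(t_D+w)K^2(\kappa r).\;} \tag{14}$$

The Dirichlet core attains the lower bound, and the Krein or Neumann core attains the upper one. Neither bound can be improved.

The gap cannot be dropped for general cores. In a channel with $\mathbf k^2+m^2>0$, (5) gives $w\ge c/(\omega^2+\mu^2)$ for small $\omega$ and $\mu$. The upper bound therefore diverges as $\mu\to0$.

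### The thin-string limit

As $x\to0$, we have $K_\nu(x)\sim2^{\nu-1}\Gamma(\nu)x^{-\nu}$ for $\nu>0$, and $K_0(x)=-\ln(x/2)-\gamma_E+o(1)$ [17]. Also $\Lambda_0(x)=[1+O(x^2\ln x)]/K_0(x)$, and

$$\Lambda_\nu(x)-\nu\sim\begin{cases}2^{1-2\nu}\,\Gamma(1-\nu)\,x^{2\nu}/\Gamma(\nu),&0<\nu<1,\\ x^2|\ln x|,&\nu=1,\\ x^2/(2\nu-2),&\nu>1.\end{cases} \tag{15}$$

Substitution in (7) shows that, for fixed $\sigma$ and $a\to0$,

$$w/\eta(a)\to w_*,\qquad t_D/\eta(a)\to-\theta w_*, \tag{16}$$

with the following values.

| Class | $\nu$ | $\eta(a)$ | $w_*$ | $\theta$ |
|---|---|---|---|---|
| $\mathcal C_\mu$ | $\nu>1$ | $a^{2\nu-2}$ | $\dfrac{2(\nu-1)\,4^{1-\nu}\kappa^{2\nu}}{\Gamma^2(\nu)\,\zeta}$ | $0$ |
| $\mathcal C_\mu$ | $\nu=1$ | $1/\lvert\ln a\rvert$ | $\kappa^2/\zeta$ | $0$ |
| $\mathcal C_\mu$ | $\nu<1$ | $1$ | $\dfrac{2\sin\pi\nu_n}{\pi}\,\dfrac{\kappa^{2\nu_n}}{\kappa^{2\nu_n}-p^{2\nu_n}}$ | $0$ |
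| $\mathcal C_+$ | $\nu>0$ | $a^{2\nu}$ | $\dfrac{4^{1-\nu}\kappa^{2\nu}}{\nu\,\Gamma^2(\nu)}$ | $1/2$ |
| $\mathcal C_+$ | $\nu=0$ | $1/\lvert\ln a\rvert$ | $1$ | $1$ |

The third row applies to each channel with $\nu_n<1$. For $\nu_n=0$ it is read as $1/\ln(\kappa/p)$, which is zero if $p=0$. The other rows apply to the channels with $\nu_n=\nu$. In all remaining channels $w_*=0$.

With $r_1=r/2$, (12) gives an integrable majorant for $wK^2(\kappa r)/\eta(a)$ that is independent of small $a$. We may therefore pass to the limit under $\int d\sigma$. Putting $\Phi(r)=\int d\sigma\,w_*K^2(\kappa r)>0$, we find

$$\frac{\min\delta\langle|\varphi|^2\rangle}{\eta(a)}\to-\theta\,\Phi(r),\qquad \frac{\max\delta\langle|\varphi|^2\rangle}{\eta(a)}\to(1-\theta)\,\Phi(r), \tag{17}$$

where the extrema are taken over the whole class.

A gapped string of zero thickness is one that belongs to $\mathcal C_\mu(a)$ for every $a>0$. For $\nu\ge1$, $W$ tends to zero, so such a string has exactly the two-point function of [1], whatever degrees of freedom live on it. For $\nu<1$, the value in [1] is the smallest possible field squared, and the largest exceeds it by $\Phi(r)$.

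### Smooth cores

The Krein boundary condition is nonlocal. We now show that the same orders in $a$ occur for smooth cores, using only the field equation of [1], whose spatial operator is $-D_iD_i+m^2+\xi R$.

Let $\xi\ne0$, $M>0$ and $\nu>0$. By a gauge transformation and a reflection we may take $\alpha=\alpha_0\in(0,1/2]$. Choose a smooth nondecreasing function $\chi$ that vanishes on $(-\infty,-1]$ and equals $1$ on $[0,\infty)$. Choose $\tau_1,\tau_2\le0$ with

$$\tau_2-\tau_1=-\frac{\nu+2\xi(q-1)}{\nu^2},$$

and define

$$h(\tau)=\nu\chi(\tau-\tau_1),\qquad \gamma(\tau)=\nu\chi(\tau-\tau_2),$$

$$P(\tau)=q+\frac1{2\xi}\int_{-\infty}^\tau(\gamma'-\gamma^2+h^2)\,d\tau',\qquad \varrho(\tau)=a\exp\int_0^\tau P\,d\tau' .$$

The transverse metric is $\varrho^2(d\tau^2+d\phi^2)$, and the covariant derivative is $D_\phi=\partial_\phi+ih$. The longitudinal directions are unchanged.

For very negative $\tau$ we have $P=q$ and $h=0$, so the axis is smooth and flat. For $\tau\ge0$ the integral in $P$ equals $\nu+\nu^2(\tau_2-\tau_1)=-2\xi(q-1)$. There $P=1$, $r=\varrho=ae^\tau$ and $h=q\alpha$, which is the exterior (1) with the required flux.

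The scalar curvature is $R=-2P'/\varrho^2$. Hence $\varrho^2$ times the radial operator at imaginary frequency is

$$-\partial_\tau^2+(qn+h)^2-2\xi P'+\kappa^2\varrho^2=(-\partial_\tau+\gamma)(\partial_\tau+\gamma)+V_n+\kappa^2\varrho^2, \tag{18}$$

where $V_n=qn(qn+2h)$. This is a factorization of the Aharonov–Casher type [18]. Since $0\le h\le q/2$, every $V_n$ is nonnegative. The transverse operator is thus nonnegative, and the core belongs to $\mathcal C_M(a)$.

The exterior Green function is given by (7) with $b=b_n=-u'(0)/u(0)$, where $u$ is the regular interior solution. Integrating (18) by parts,

$$\nu-b_n=\min_{u(0)=1}\int_{-\infty}^0\Big[(u'+\gamma u)^2+(V_n+\kappa^2\varrho^2)u^2\Big]d\tau . \tag{19}$$

For $n=0$, the bounded trial function $u_0=\exp\int_\tau^0\gamma$ gives

$$0\le\nu-b_0\le C\kappa^2a^2. \tag{20}$$

For $n\ne0$, the minimum is bounded below by a positive constant independent of $a$ and $\kappa$. Indeed, the first term in (19) can tend to zero only if $u\to u_0$ locally, and $V_n=q^2n^2>0$ for very negative $\tau$. Hence $w_{b_n}=O(a^{2\nu_n})$ for $n\neq0$.

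For $\nu\ge1$, (15) and (20) show that $w_{b_0}/\eta(a)$ has a positive lower limit, with $\eta$ taken from the rows for $\mathcal C_\mu$. All $w_{b_n}$ are positive, and $t_D$ contributes only $O(a^{2\nu})$. By Fatou's lemma and (17), $\delta\langle|\varphi|^2\rangle$ is of exact order $\eta(a)$.

For $0<\nu<1$, the term $\kappa^2a^2$ is negligible compared with $(\kappa a)^{2\nu}$, and

$$w_{b_0}\to\frac2\pi\sin\pi\nu .$$

Since $I_\nu+\frac2\pi\sin(\pi\nu)K_\nu=I_{-\nu}$, the thin string selects the singular mode. For $q=1$ this mode is known from monodromy defects [13], and its selection by a zero-energy resonance is known in quantum mechanics [19].

The limit may again be taken under $\int d\sigma$, by (12). We use [17]

$$K_\nu^2(x)=2\int_0^\infty\cosh(2\nu y)\,K_0(2x\cosh y)\,dy .$$

The integrals of $K_0/2\pi$ over $\omega$ and $\mathbf k$, with Poisson summation over $l$, give the image sum for the free $(D+1)$-dimensional propagator. For $m>0$ the result is

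$$\lim_{a\to0}\delta\langle|\varphi|^2\rangle=\frac{4q\sin\pi\nu}{\pi}\frac{m^{D-1}}{(2\pi)^{\frac{D+1}2}}\sum_{l\in\mathbb Z}\cos(2\pi l\tilde\beta)\int_0^\infty dy\,\cosh(2\nu y)\,\mathcal K_{\frac{D-1}2}(u_{y,l}), \tag{21}$$

where $\mathcal K_s(x)=K_s(x)/x^s$ and $u_{y,l}=m\sqrt{4r^2\cosh^2y+l^2L^2}$. This limit is strictly positive, because it is an integral of $K_\nu^2$.

## 4. Vacuum expectation value (VEV) of the energy-momentum tensor

In a stationary state, the EMT used in [1] has the orthonormal components

$$\begin{aligned}
\langle T_{00}\rangle&=2\langle|\dot\varphi|^2\rangle+\tfrac12(1-4\xi)\Delta\langle|\varphi|^2\rangle,\\
\langle T_{ij}\rangle&=2\,\mathrm{Re}\langle(D_i\varphi)^\dagger D_j\varphi\rangle-\big[2\xi\nabla_i\nabla_j+\tfrac12(1-4\xi)\delta_{ij}\Delta\big]\langle|\varphi|^2\rangle,\\
\langle T_{0i}\rangle&=2\,\mathrm{Re}\langle(D_i\varphi)^\dagger\dot\varphi\rangle,
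\end{aligned} \tag{22}$$

with symmetrized products and spatial Laplacian $\Delta$. For a general core, all of them may be nonzero and may depend on all the spatial coordinates.

### A bound on every component

Put $\lambda=\kappa+(\nu_n+1)/r$ and

$$\mathcal W_j=\int d\sigma\,w\,\lambda^jK^2(\kappa r),\qquad \mathcal W=\sqrt{\mathcal W_0\mathcal W_4}.$$

The Cauchy–Schwarz inequality gives $\mathcal W_2\le\mathcal W$. By (6) and Bessel's equation, every orthonormal component satisfies $|D_i\psi_\sigma|\le\lambda K$ and $|D_iD_j\psi_\sigma|\le\lambda^2K$.

We now apply (4) and (13), with the Cauchy–Schwarz inequality in $\omega$. The quantities $\delta\langle|\dot\varphi|^2\rangle$, $\delta\langle(D_i\varphi)^\dagger D_j\varphi\rangle$ and $\langle T_{0i}\rangle$ each have modulus at most $\mathcal W_2$.

The Hessian of $\delta\langle|\varphi|^2\rangle$ has four terms. Two have one derivative on each argument, and two have both derivatives on the same argument. Each component is therefore at most $2\mathcal W_2+2\mathcal W\le4\mathcal W$ in modulus.

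For the Laplacian, the field equation gives

$$\Delta\,\delta\langle|\varphi|^2\rangle=2\int\frac{d\omega}{2\pi}\Big[\sum_i\delta G(D_i,D_i)+(\omega^2+m^2)\,\delta G\Big]. \tag{23}$$

Its modulus is at most $2\int d\sigma\,w\,[(\partial_rK)^2+(\kappa^2+\nu_n^2/r^2)K^2]\le4\mathcal W_2$.

Inserting these estimates in (22), we find that **for every core, every component and every point with $r>a$,**

$$\boxed{\;\big|\delta\langle T_{\alpha\beta}\rangle\big|\le\big(2+8|\xi|+2|1-4\xi|\big)\sqrt{\mathcal W_0\mathcal W_4}.\;} \tag{24}$$

The right side contains no information about the core except its radius and, for $\mathcal C_\mu$, the gap. By (12) it is $O(\eta(a))$.

### The range of the energy density

From (22) and (23),

$$\delta\langle T_{00}\rangle=\int\frac{d\omega}{2\pi}\Big\{(1-4\xi)\Big[\sum_i\delta G(D_i,D_i)+m^2\delta G\Big]-(1+4\xi)\,\omega^2\delta G\Big\}. \tag{25}$$

Suppose the state is invariant under rotations about the string and translations along it. Then $G$ is diagonal in $(n,\mathbf k)$. Since $W$ has rank one in each channel, (11) implies that $\delta G$ is built from $\psi_\sigma\overline{\psi_\sigma}$ with a coefficient $t$ satisfying $t_D\le t\le t_D+w$. In this case $\delta\langle T_{00}\rangle=\int d\sigma\,t\,F$, where

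$$F=(1-4\xi)\Big[(\partial_rK)^2+\Big(\kappa^2+\frac{\nu_n^2}{r^2}\Big)K^2\Big]-2\omega^2K^2 .$$

For $\xi<1/4$, the inequality $|\partial_rK|\ge\kappa K$ from (6) gives

$$F\ge2\big[(1-4\xi)\kappa^2-\omega^2\big]K^2. \tag{26}$$

There are thus two situations in which the energy density is monotone in $G$:

- For $|\xi|\ge1/4$, the coefficients in (25) have a common sign. This applies to every core.
- For $\xi\le0$, which includes minimal coupling, $F\ge0$ by (26). This applies to every invariant state. For $D=3$ it also applies to the average of any state over $\phi$ and $z$, since averaging preserves (11).

In both situations,

$$\delta\langle T_{00}\rangle\ \text{ lies between }\ \int d\sigma\,t_DF\ \text{ and }\ \int d\sigma\,(t_D+w)F, \tag{27}$$

and both endpoints are attained.

### Sharpness of the thin-string estimate

For any $\xi$, the two integrals in (27) are the values of $\delta\langle T_{00}\rangle$ for the two extremal cores. After division by $\eta(a)$ they tend to $-\theta\mathcal E(r)$ and $(1-\theta)\mathcal E(r)$, where

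$$\mathcal E(r)=\int d\sigma\,w_*F .$$

Assume $M>0$. The weight $w_*$ grows at most polynomially and involves at most two values of $n$. Hence $\mathcal E$ is analytic for $\mathrm{Re}\,r>0$. We show that it does not vanish identically.

For $\xi\ge1/4$, $F<0$ whenever $\omega\neq0$, so $\mathcal E<0$.

For $\xi<1/4$, let $\kappa_0\ge M$ be the infimum of $\kappa$ on the set where $w_*>0$. Membership in this set does not depend on $\omega$, so $\omega^2\le\kappa^2-\kappa_0^2$ on it. By (26), $F\ge cK^2$ for $\kappa\le\kappa_0+\epsilon$, with some $c,\epsilon>0$. At large $r$ this region contributes at least $c'r^{-1}e^{-2(\kappa_0+\epsilon/2)r}$, while the rest is $O(e^{-2(\kappa_0+\epsilon)r})$. Thus $\mathcal E(r)>0$ for large $r$.

The zeros of $\mathcal E$ are therefore isolated. At every other radius, and for every $\xi$, the extremal cores and (24) give

$$\boxed{\;c(r)\,\eta(a)\le\sup_{\rm cores}\ \max_{\alpha,\beta}\big|\delta\langle T_{\alpha\beta}\rangle\big|\le C(r)\,\eta(a)\quad\text{for small }a,\;} \tag{28}$$

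with $0<c(r)\le C(r)<\infty$. The upper bound holds at all radii, and for repulsive cores it also holds when $M=0$. This proves the table in the Introduction. In particular, **the EMT of [1] is the thin-string limit for all gapped cores if and only if $q|\alpha_0|\ge1$.**

For the smooth cores of Section 3 with $0<\nu<1$ and $m>0$, the limit can be written explicitly. Apply (22) to the image sum leading to (21), using $\mathcal K_s'(x)=-x\,\mathcal K_{s+1}(x)$. The factor $-\omega^2$ acts as a second derivative in the Euclidean time separation, and replaces $\mathcal K_s$ by $-m^2\mathcal K_{s+1}$. With $c_y=\cosh y$,

$$\begin{aligned}
\lim_{a\to0}\delta\langle T_{00}\rangle={}&\frac{8q\sin\pi\nu}\pi\frac{m^{D+1}}{(2\pi)^{\frac{D+1}2}}\sum_{l\in\mathbb Z}\cos(2\pi l\tilde\beta)\int_0^\infty dy\,\cosh(2\nu y)\\
&\times\Big\{(1-4\xi)\,c_y^2\Big[4m^2r^2c_y^2\,\mathcal K_{\frac{D+3}2}(u_{y,l})-2\mathcal K_{\frac{D+1}2}(u_{y,l})\Big]-\mathcal K_{\frac{D+1}2}(u_{y,l})\Big\}.
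\end{aligned} \tag{29}$$

The argument given for $\mathcal E$ applies here too, so (29) vanishes at most at isolated radii. The terms with $l\neq0$ modify the part of the energy density induced by the compactification.

## 5. Conclusions

We have extended the VEVs of [1] from an idealized compactified string to a string with an arbitrary core. The exterior field equation, the commutation relations and a gap imply the two-sided bound (11). From it we obtained the optimal bounds (14) on the field squared and the bound (24) on all components of the EMT. We also obtained the optimal bounds (27) on the energy density for the couplings and states specified there.

Equation (28) gives the exact order of the largest possible core effect. The value $q|\alpha_0|=1$, which in [1] separates finite from divergent behavior on the axis, also decides whether the interior of a thin string can be seen from outside. At or above it, the interior cannot be seen in the limit, even if it interacts. Below it, for any nonzero fractional flux and any $\xi\ne0$, there are smooth stable strings whose VEVs differ from those of [1] by the finite amounts (21) and (29). For repulsive cores the idealized result is always recovered, with an error of order $a^{2\nu}$, or $1/|\ln a|$ at integer flux.

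We do not claim that the constant in (24) is optimal. For $0<\xi<1/4$, which includes conformal coupling, we have found the sharp order of the energy-density correction but not its sharp coefficient. The analysis assumes a ground state and a field that is exactly free for $r>a$. Thermal states and cores with noncompact tails are not covered.
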